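\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Can}{\mathfrak C}
\newcommand{\FF}{\mathbb F}
\newcommand{\tree}{\mathcal T}
\newcommand{\Pat}{\mathcal P}
\newcommand{\LL}{\mathbf L}
\DeclareMathOperator{\Area}{Area}

\title{Labelled Thompson groups with cubic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We prove that the labelled Thompson group $V(\Lambda)$ has cubic Dehn function, up to a power of the logarithm, for a lattice $\Lambda$ in a product of two trees. We also prove that $F(G)$ and $T(G)$ have exactly cubic Dehn function when $G$ is a non-abelian free group.
\end{abstract}

\maketitle

\section{Introduction}

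Thompson's groups $F<T<V$ consist of homeomorphisms of the Cantor set that cut it into finitely many pieces and move each piece by a prefix replacement; see \cite{CFP}. They are finitely presented and not hyperbolic, so their Dehn functions are at least quadratic.

For two of them this bound is sharp. Guba proved that $F$ has quadratic Dehn function \cite{Guba}, and Migliorini deduced the same for $T$ \cite{Migliorini}. It is conjectured that $V$ has quadratic Dehn function too \cite{Migliorini,Zaremsky}. Guba's upper bound of $n^{11}$ \cite{GubaFTV} was lowered to $n^6$ by Lorrain \cite{Lorrain}, and Weis showed that the homological filling functions of $V$ are polynomial in every degree \cite{Weis}.

If each piece is also allowed to carry an element of a group $G$, one obtains the \emph{labelled Thompson groups} $F(G)<T(G)<V(G)$. The last of these goes back to Thompson \cite{Thompson}. Labelling is known to preserve finiteness properties: $F(G)$ and $V(G)$ are of type $F_n$ if and only if $G$ is \cite{Tanushevski,WZ,WWZZ}. For $X\in\{F,T,V\}$, both $X$ and $G$ are quasi-retracts of $X(G)$. One might therefore expect the Dehn function of $X(G)$ to be the larger of their two Dehn functions, and so to be quadratic whenever that of $G$ is at most quadratic.

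In this paper, we show that this fails for all three groups. Our main result is that the labelled version of the conjecture for $V$ is false, even for CAT(0) labels.

\begin{maintheorem}\label{thm-v}
	There is a group $\Lambda$, acting freely and cocompactly on a product of two trees, such that
	\[
		n^3/(\log n)^{13}\preccurlyeq\delta_{V(\Lambda)}(n)\preccurlyeq n^3.
	\]
\end{maintheorem}

For $F$ and $T$, free labels are enough, and we find the Dehn function exactly.

\begin{maintheorem}\label{thm-ft}
	Let $G$ be a finitely presented group with at most quadratic Dehn function that surjects onto a non-abelian free group. Then $F(G)$ and $T(G)$ have cubic Dehn function.
\end{maintheorem}

Both upper bounds come from the following statement, so these examples have the largest possible exponent.

\begin{maintheorem}\label{thm-upper}
	If $G$ is finitely presented with at most quadratic Dehn function, then $F(G)$, $T(G)$ and $V(G)$ are finitely presented with at most cubic Dehn function.
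\end{maintheorem}

We do not settle the conjecture for $V$ itself. For trivial $G$, Theorem~\ref{thm-upper} gives only a cubic bound, which we make no attempt to optimize. What Theorem~\ref{thm-v} shows is that no proof of the conjecture can carry over to all CAT(0) labels.

\subsection{Strategy of the proof}

Along a loop in $X(G)$, each point of the Cantor set traces a loop in $G$. One generator can change the labels of many points at once. Hence a loop of length about $n$ can make about $n$ points trace loops of area about $n^2$. The lower bounds say that a van Kampen diagram cannot share its work among these points in the same way.

For $F(G)$ and $T(G)$ this follows from the cyclic order, since a relator separates only boundedly many pairs of neighbouring points. We turn this into a lower bound with a standard signed area argument.

In $V(G)$ the points can be regrouped, and we need a different idea. We arrange for the points to trace the boundaries of flat rectangles in the Cayley complex of $\Lambda$, tiled so that about $n^3$ different small patterns appear. We then cut a van Kampen diagram recursively along planar separators. A cut of length $m$ distinguishes only $O(m)$ points of the Cantor set, and for each of them it accounts for only about $m$ patterns. The squares of the lengths of the cuts add up to roughly the area, which gives the bound. Recursive bisection is used in a similar way for lower bounds on circuit layouts \cite{Leighton}.

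For the upper bound we replace the trees met along a loop by the random balanced trees of \cite{SA}, and repeatedly halve the set of leaves. This relies on the quadratic Dehn functions of $F$ and $T$. A different random construction of fillings appears in \cite{Weis}.

\subsection{Structure of the paper}

Section~\ref{sec-prelim} introduces the labelled groups. Section~\ref{sec-ft} proves the lower bound of Theorem~\ref{thm-ft}. We construct $\Lambda$ in Section~\ref{sec-lattice} and prove the lower bound of Theorem~\ref{thm-v} in Section~\ref{sec-v}. Theorem~\ref{thm-upper} is proved in Section~\ref{sec-upper}, independently of the lower bounds. Section~\ref{sec-remarks} contains some open questions.

\section{Preliminaries}\label{sec-prelim}

A word is \emph{null-homotopic} if it represents the identity. Its \emph{area} is the least number of conjugates of relators whose product is freely equal to it. The Dehn function $\delta_G(n)$ is the largest area of a null-homotopic word of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$. Logarithms are in base $2$. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on the groups and their presentations.

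Let $\Can=\{0,1\}^{\mathbb N}$, ordered lexicographically. A \emph{cone} is a set $u\Can$, where $u$ is a finite binary word. Partitions of $\Can$ into cones correspond to finite rooted binary trees. All groups act on the right.

The group $V(G)$ consists of the bijections $\gamma$ of $\Can\times G$ given by
\[
	(u_i\xi,h)\gamma=(v_i\xi,hg_i),\qquad i=1,\dots,m,
\]
where $(u_i\Can)$ and $(v_i\Can)$ are partitions of $\Can$ and $g_i\in G$. We call these data a \emph{table} of size $m$, with \emph{labels} $g_i$. Forgetting the labels gives an element of $V$. The subgroups $F(G)$ and $T(G)$ are defined by requiring it to preserve the order and the cyclic order, respectively. We write $(\xi,1)\gamma=(\xi\gamma,\ell_\xi(\gamma))$, so that
\begin{equation}\label{eq-cocycle}
	\ell_\xi(\gamma\gamma')=\ell_\xi(\gamma)\,\ell_{\xi\gamma}(\gamma').
\end{equation}

We identify $G$ with the elements that have a table of size one. For a finite binary word $u$, let $\gamma_u$ be the copy of $\gamma$ supported in $u\Can\times G$. The homomorphism $\gamma\mapsto\gamma_u$ preserves $F(G)$ and $V(G)$.

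Fix a finite symmetric generating set $S$ of $G$. Fix also finite symmetric generating sets of $F$, $T$ and $V$, the first contained in the other two. We generate $X(G)$ by the generators of $X$ together with $s_0$ and $s_1$ for $s\in S$. This suffices, because $s=s_0s_1$ and $s_{01}=s_0s_{00}^{-1}$, and $F$ maps every proper cone to one of $0\Can$, $1\Can$, $01\Can$ by a prefix replacement. We fix a table for each generator; its labels lie in $S\cup\{1\}$.

We use the following known results.

\begin{theorem}[\cite{Guba,Migliorini}]\label{thm-quadratic}
	The groups $F$ and $T$ have quadratic Dehn function.
\end{theorem}

\begin{theorem}[\cite{Burillo,BCST,Birget}]\label{thm-length}
	An element with a table of size $m$ has word length $O(m)$ in $F$ or $T$, and $O(m\log 2m)$ in $V$.
\end{theorem}

It follows that $s_u$ has length $O(|u|+1)$. Hence an element of $X(G)$ with a table of size $m$ and labels in $S\cup\{1\}$ has length $O(m^2)$.

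\begin{lemma}\label{lem-cones}
	Let $w$ be a word of length $n\ge1$ in the generators of $X(G)$. There is a partition $\Omega$ of $\Can$ into at most $Cn$ cones such that every prefix of $w$ has a table with domain partition $\Omega$. Moreover, the range partition of this table refines the domain partition of the next letter.
\end{lemma}

\begin{proof}
	Read $w$ from left to right. At each letter, replace the current range partition by its common refinement with the domain partition of the letter, and pull this refinement back. Each step adds boundedly many cones.
\end{proof}

\section{A lower bound for $F(G)$ and $T(G)$}\label{sec-ft}

Let $G$ be as in Theorem~\ref{thm-ft} and let $X\in\{F,T\}$. Let $\pi$ be a surjection from $G$ to a free group of rank two. Choose $S$ to contain lifts $a,b$ of a basis, and so that its elements other than $a^{\pm1},b^{\pm1}$ lie in $\ker\pi$. Let $f\in F$ be given by $0\xi\mapsto00\xi$, $10\xi\mapsto01\xi$ and $11\xi\mapsto1\xi$. In this section we add $a$, $b_{10}$, $f$ and their inverses to the generators of $X(G)$, and fix a finite presentation.

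Let $\rho_\xi(\gamma)$ be the word length of $\pi(\ell_\xi(\gamma))$. It changes by at most $1$ along each edge of the Cayley graph of $X(G)$. For a loop $\gamma_0,\dots,\gamma_m=\gamma_0$ in this graph and $\xi,\eta\in\Can$, put
\[
	\omega_{\xi,\eta}=\frac12\sum_{t=0}^{m-1}\bigl(\rho_\xi(\gamma_t)\rho_\eta(\gamma_{t+1})-\rho_\eta(\gamma_t)\rho_\xi(\gamma_{t+1})\bigr).
\]
This is the signed area of the plane polygon with vertices $(\rho_\xi(\gamma_t),\rho_\eta(\gamma_t))$. The summand is antisymmetric, so $\omega_{\xi,\eta}$ is additive over the cells of a van Kampen diagram.

\begin{lemma}\label{lem-gaps}
	There is a constant $C$ such that, for all points $\xi_1<\eta_1<\dots<\xi_n<\eta_n$ of $\Can$, every loop labelled by a relator satisfies $\sum_i|\omega_{\xi_i,\eta_i}|\le C$.
\end{lemma}

\begin{proof}
	Each term is bounded, since the polygon has bounded length. Let the loop start at $\gamma_0$, and let $\Omega$ be the partition that Lemma~\ref{lem-cones} gives for the relator.

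	Suppose that $\xi_i\gamma_0$ and $\eta_i\gamma_0$ lie in the same cone of $\Omega$. By \eqref{eq-cocycle}, the paths $\pi(\ell_{\xi_i}(\gamma_t))$ and $\pi(\ell_{\eta_i}(\gamma_t))$ are then translates of a single closed path in the Cayley tree of the free group. This path crosses every edge equally often in the two directions, so $\omega_{\xi_i,\eta_i}=0$.

	Since $\gamma_0$ preserves the cyclic order, $\Omega$ separates at most $|\Omega|$ of the pairs $\xi_i\gamma_0,\eta_i\gamma_0$. So only boundedly many terms are non-zero.
\end{proof}

\begin{proposition}\label{prop-ft}
	We have $n^3\preccurlyeq\delta_{X(G)}(n)$.
\end{proposition}

\begin{proof}
	Consider the words
	\[
		p=(b_{10}f^2)^nf^{-2n},\qquad q=fpf^{-1}.
	\]
	The first applies the label $b$ once to each cone $1^{2i-1}0\Can$, for $i=1,\dots,n$. The second does the same to each cone $1^{2i}0\Can$. Hence $g=a^npa^{-n}$ and $h=a^{-n}qa^n$ represent elements with disjoint supports, and $w=ghg^{-1}h^{-1}$ is a null-homotopic word of length $O(n)$.

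	Choose $\xi_i\in1^{2i-1}0\Can$ and $\eta_i\in1^{2i}0\Can$. Along $w$, the point $(\rho_{\xi_i},\rho_{\eta_i})$ traces the polygon with vertices
	\begin{gather*}
		(0,0),\ (n,n),\ (n+1,n),\ (2n+1,0),\ (3n+1,n),\ (3n+1,n+1),\\
		(2n+1,2n+1),\ (n+1,3n+1),\ (n,3n+1),\ (0,2n+1),\ (n,n+1),\ (n,n).
	\end{gather*}
	This is a square of side $2n+1$, with equal trapezoids added on two sides and removed on the other two. So $\omega_{\xi_i,\eta_i}=(2n+1)^2$ for every $i$. By Lemma~\ref{lem-gaps}, $\Area(w)\ge n(2n+1)^2/C$.
\end{proof}

\section{A lattice with many patterns}\label{sec-lattice}

Let $\Lambda$ have generators $a(x,\alpha)$ and $b(y,\beta)$, for $x,y\in\FF_3$ and $\alpha,\beta\in\{0,1\}$, and relations
\[
	a(x,\alpha)\,b(x-y,\beta)=b(y,\beta)\,a(x+y,\alpha).
\]
Let $S$ consist of these generators and their inverses. We call $\alpha$ and $\beta$ \emph{tags}. Without them, this is the square complex of a bireversible automaton of lamplighter type \cite{GM,BDR}.

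Each of the pairs $(x,y)$, $(x,x-y)$, $(x+y,y)$ and $(x+y,x-y)$ determines $x$ and $y$. So the link of the vertex of the presentation complex is a complete bipartite graph, and the Cayley complex is a product of two trees $\tree_1\times\tree_2$ \cite{BM}. In particular $\Lambda$ is CAT(0), and has at most quadratic Dehn function.

The edges of both trees inherit an orientation. An \emph{$r$-window} is a subcomplex $I\times J$, where $I$ and $J$ are positively oriented paths with $r$ edges. Its \emph{pattern} is the array of the labels of its edges, and is invariant under left translation by $\Lambda$.

A loop in the Cayley graph of $\Lambda$ bounds a unique cellular $2$-chain. We call the coefficients of this chain \emph{winding numbers}. The loop \emph{encloses} a window if its winding number is non-zero on every square of the window.

\begin{lemma}\label{lem-winding}
	Let $\gamma$ be a loop in the Cayley graph of $\Lambda$.
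	\begin{enumerate}
		\item If $\gamma$ has non-zero winding number on a square $e\times e'$, then each side of $e'$ in $\tree_2$ contains a vertex $y$ such that $\gamma$ traverses $e\times\{y\}$. The same holds with the factors exchanged.
		\item Let $W$ be an $r$-window, with $r\ge2$. If the nearest point projection to $W$ sends no vertex of $\gamma$ to an interior vertex, then the winding number of $\gamma$ is constant on $W$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Count with sign the traversals of the edges $e\times\{y\}$ with $y$ on a given side of $e'$. This count is $\pm1$ for the boundary of $e\times e'$, and $0$ for the boundary of any other square. This proves (1).

	The projection collapses all squares outside $W$. So the restriction of the chain to $W$ is bounded by the projection of $\gamma$, which uses no interior edge of $W$. This proves (2).
\end{proof}

Consider a rectangle in the Cayley complex. Let the edge from $(i,j)$ to $(i+1,j)$ be labelled $a(h_{i,j},\alpha_i)$, and the edge from $(i,j)$ to $(i,j+1)$ be labelled $b(v_{i,j},\beta_j)$. The tags are arbitrary, and
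\begin{equation}\label{eq-rule}
	h_{i,j+1}=h_{i,j}+v_{i,j},\qquad v_{i+1,j}=h_{i,j}-v_{i,j}.
\end{equation}
So the values on the bottom and left sides can be chosen freely, and the other values depend linearly on them.

\begin{lemma}\label{lem-tilings}
	Consider rectangles whose left side has all values zero.
	\begin{enumerate}
		\item Let $m$ be a power of $3$ and $U\in\FF_3^m$. The $2m\times m$ rectangle with bottom side $(U,U)$ has zero right side and top side $(U,-U)$.
		\item For every $N$, the map from the bottom side of an $N\times N$ square to its right side is a bijection of $\FF_3^N$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Extend the bottom side by zeros, and put $H_j=\sum_ih_{i,j}t^i$ and $K_j=\sum_iv_{i,j}t^i$. Then \eqref{eq-rule} gives
	\[
		K_j=\frac{t}{1+t}H_j,\qquad H_j=\Bigl(\frac{1-t}{1+t}\Bigr)^jH_0.
	\]
	In (1), view $U$ as a polynomial of degree less than $m$, so that $H_0=U(1+t^m)=U(1+t)^m$. For $j<m$, the series $K_j$ is a polynomial of degree less than $2m$. Also $H_m=U(1-t)^m=U(1-t^m)$.

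	In (2), suppose that the right side vanishes. Then so do all values to its right, and $H_N$ is a polynomial. Hence $(1+t)^N$ divides $H_0$, which has degree less than $N$. So $H_0=0$.
\end{proof}

Along a path in the Cayley graph of $V(\Lambda)$, the label $\ell_\xi$ traces a path in the Cayley graph of $\Lambda$, possibly with pauses. We now construct the loops that are hard to fill.

\begin{proposition}\label{prop-family}
	Let $k$ be large, $N=2^k$ and $r=3k$. There are a null-homotopic word $w$ in $V(\Lambda)$ of length $O(k^2N)$ and a set $\Pat$ of at least $N^3/4$ patterns of $2r$-windows with the following properties.
	\begin{enumerate}
		\item Each pattern of an $r$-window occurs in at most $(r+1)^2$ members of $\Pat$.
		\item Each member of $\Pat$ is the pattern of a window enclosed by the loop that $\ell_\xi$ traces along $w$, for some $\xi\in\Can$.
	\end{enumerate}
\end{proposition}

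\begin{proof}
	Let $m$ be the least power of $3$ with $m\ge(k+1)N$. Choose $u_1,\dots,u_k\in\FF_3^N$ independently and uniformly at random. For $p\in\{0,1\}^k$, put
	\[
		U_p=(p_1u_1,\dots,p_ku_k,0,\dots,0)\in\FF_3^m,
	\]
	and let $R_p$ be the rectangle of Lemma~\ref{lem-tilings}(1) for $U_p$. We give all the $R_p$ the same tags. Since $2m\le2^r$, we can take these from a de Bruijn sequence, so that the tags of an $r$-window determine its position in the rectangle. Let $Q=[kN,(k+1)N]\times[0,N]$.

	Let $p\ne p'$, say $p_l\ne p'_l$, and condition on all the vectors except $u_l$. Consider the difference of the values in $R_p$ and $R_{p'}$, restricted to heights at most $N$. By Lemma~\ref{lem-tilings}(2) and linearity, its column at $i=lN$ is uniformly distributed in $\FF_3^N$. Once the bottom value is fixed, \eqref{eq-rule} takes each column to the next by a bijection. So every column of $Q$ is uniformly distributed too, and $r$ given values in it all vanish with probability $3^{-r}$.

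	There are at most $2N^4<3^r$ choices of $p$, $p'$ and a vertical segment of length $r$ in $Q$. We can therefore fix the $u_l$ so that the pattern of an $r$-window in the part $Q$ of $R_p$ determines both its position and $p$. Let $\Pat$ be the set of patterns of the $2r$-windows in $Q$, over all $p$. It has $N(N-2r+1)^2\ge N^3/4$ members and satisfies (1).

	By Lemma~\ref{lem-tilings}(1), the boundary word of $R_p$ is a concatenation of $O(k)$ segments of total length $6m$, each depending on at most one coordinate of $p$. Suppose that a segment reads $y$ when $p_l=0$ and $z$ when $p_l=1$. Replace it by $\sigma_l\,y_0\,z_1\,\sigma_l$, where $\sigma_l\in V$ exchanges the first and $l$-th digits. By Theorem~\ref{thm-length}, $\sigma_l$ has length $O(kN)$. The resulting word $w$ has length $O(k^2N)$ and acts trivially on $\Can$. If $\xi$ begins with $p$, then $\ell_\xi$ traces the boundary of $R_p$. So $w$ is null-homotopic and (2) holds.
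\end{proof}

Fix $k$, $r$, $w$ and $\Pat$ as in Proposition~\ref{prop-family}. Let $Z$ be a connected subgraph of the Cayley graph of $\Lambda$. A $2r$-window is \emph{critical} for $Z$ if it is enclosed by a loop in $Z$, and some vertex of $Z$ projects to one of its interior vertices. The next lemma uses the heavy path decomposition of \cite{ST}.

\begin{lemma}\label{lem-critical}
	If $Z$ has at most $m$ edges, where $m\ge1$, then at most $Cr^4m\log^2(2m)$ members of $\Pat$ are patterns of critical windows.
\end{lemma}

\begin{proof}
	Let $Z_1$ and $Z_2$ be the projections of $Z$ to the two trees, and choose a root in each. At every vertex with children, call one edge to a child with the most descendants \emph{heavy}. Call the other edges \emph{light}. There are at most $\log(2m)$ light edges above any vertex.

	Let $I\times J$ be critical. By Lemma~\ref{lem-winding}(1), $I\subset Z_1$ and $J\subset Z_2$. The \emph{apex} of $I$ is its vertex nearest to the root. Choose a subpath $I^*$ of length $r$ descending from the apex, and choose $J^*\subset J$ likewise. By Proposition~\ref{prop-family}(1), it suffices to show that there are $O(r^2m\log^2(2m))$ possible pairs $(I^*,J^*)$.

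	Suppose first that $J$ contains a light edge. Let $e'$ be the lowest light edge of $J^*$ if there is one, and any light edge of $J$ otherwise. Given $e'$, there are at most $2r$ choices for the apex of $J$. From the apex, $J^*$ either follows heavy edges throughout, or descends through $e'$ and then follows heavy edges. So $e'$ leaves at most $4r$ choices for $J^*$.

	Let $e$ be the lowest edge of $I^*$, which determines $I^*$. By Lemma~\ref{lem-winding}(1), $Z$ has an edge $e\times\{y\}$ with $y$ below $e'$. So there are at most $m\log(2m)$ choices for $(e,e')$. The case where $I$ contains a light edge is symmetric.

	Suppose now that all edges of $I$ and $J$ are heavy, so that both paths are descending. Let the vertex $(z_1,z_2)$ of $Z$ project to the interior vertex $(y_1,y_2)$. The geodesic from $y_1$ to $z_1$ uses neither the edge to the parent of $y_1$ nor the heavy edge below $y_1$. So $y_1$ is either $z_1$ or the upper end of a light edge above $z_1$. Given $y_1$, there are at most $2r$ choices for the apex of $I$, which determines $I^*$. The same holds in the second factor. This gives at most $(m+1)\cdot4r^2(1+\log(2m))^2$ pairs.
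\end{proof}

\section{The Dehn function of $V(\Lambda)$}\label{sec-v}

Fix a finite presentation of $V(\Lambda)$, and let $L\ge4$ bound the lengths of its relators. We assume that $k$ is so large that $2r>L$.

A \emph{diagram} is a compact connected surface $\Sigma$ of genus zero with non-empty boundary, glued from polygons with at most $L$ sides, together with a map from its vertices to $V(\Lambda)$. We require the ends of each edge to have equal or adjacent images in the Cayley graph. Composing with $\ell_\xi$ gives a map $\phi_\xi$ from the $1$-skeleton of $\Sigma$ to the Cayley graph of $\Lambda$. A loop in the $1$-skeleton \emph{carries} $P\in\Pat$ if, for some $\xi$, its image under $\phi_\xi$ encloses a window with pattern $P$.

\begin{lemma}\label{lem-loss}
	Let $Y$ be a connected subgraph of a diagram with $m\ge1$ edges. Let $\gamma_1,\dots,\gamma_s$ be loops in $Y$ whose sum is zero as a $1$-chain. Then at most $C_0r^4m^2\log^2(2m)$ members of $\Pat$ are carried by exactly one of the $\gamma_i$, where $C_0$ is a constant.
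\end{lemma}

\begin{proof}
	Apply Lemma~\ref{lem-cones} to the word read along a walk of length at most $2m$ that covers $Y$. By \eqref{eq-cocycle}, there are only $O(m)$ different restrictions $\phi_\xi|_Y$ up to left translation. So we need to consider only $O(m)$ points $\xi$.

	Suppose that $P$ is carried only by $\gamma_1$, and let $\phi_\xi(\gamma_1)$ enclose a window $W$ with pattern $P$. If $W$ were not critical for $\phi_\xi(Y)$, then all the loops $\phi_\xi(\gamma_i)$ would have constant winding number on $W$, by Lemma~\ref{lem-winding}(2). These numbers add up to zero, so a second loop would enclose $W$. Hence $W$ is critical, and we conclude by Lemma~\ref{lem-critical}.
\end{proof}

We will cut diagrams using the planar separator theorem.

\begin{theorem}[\cite{LT}]\label{thm-separator}
	Consider a planar graph with $A$ vertices, each with a non-negative weight. One can remove at most $\sqrt{8A}$ vertices so that no remaining component has more than two thirds of the total weight.
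\end{theorem}

Let $\Pat(\Sigma)$ be the set of members of $\Pat$ carried by exactly one boundary component of $\Sigma$.

\begin{proposition}\label{prop-count}
	There are constants $C_1,C_2$ such that every diagram $\Sigma$ with $A$ polygons and $B$ boundary edges satisfies
	\[
		|\Pat(\Sigma)|\le r^4\log^2(2LA)\,\bigl(C_1B^2+C_2A\log A\bigr).
	\]
\end{proposition}

\begin{proof}
	We use induction on $A$. By Lemma~\ref{lem-winding}(1), a loop of length less than $2r$ carries nothing. This settles the case $A=1$.

	Let $A\ge2$. Apply Theorem~\ref{thm-separator} twice to the dual graph of $\Sigma$. The first time give every polygon weight $1$, and the second time weight it by its number of boundary edges. This selects at most $6\sqrt A$ polygons. Cut $\Sigma$ along the set $E$ of their sides that are interior edges, so that $|E|\le6L\sqrt A$. The resulting pieces are diagrams. Apart from the selected polygons, each piece has at most $2A/3$ polygons and at most $2B/3$ of the old boundary edges.

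	Let $Y_1,Y_2,\dots$ be the components of the graph $E\cup\partial\Sigma$. Consider the boundary components of the pieces that lie in $Y_j$, together with the reversed boundary components of $\Sigma$ that lie in $Y_j$. These loops add up to zero. Say that a pattern is \emph{lost} at $Y_j$ if exactly one of them carries it. With $D=r^4\log^2(2LA)$, Lemma~\ref{lem-loss} bounds the total number of lost patterns by
	\begin{equation}\label{eq-lost}
		C_0D\,(B+|E|)^2\le C_0D\,(2B^2+72L^2A).
	\end{equation}

	\emph{Claim.} Every $P\in\Pat(\Sigma)$ is lost at some $Y_j$, or belongs to $\Pat(\Sigma')$ for some piece $\Sigma'$.

	Form a bipartite graph whose vertices are the pieces and the $Y_j$. It has one edge for each boundary component of each piece, joining the piece to the $Y_j$ in which that component lies. Every simple closed curve in $\Sigma$ separates, so this graph is a tree. Mark the edges that carry $P$.

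	Suppose that the boundary component of $\Sigma$ carrying $P$ lies in $Y_1$. If $P$ is not lost at $Y_1$, there is a marked edge at $Y_1$. Follow marked edges away from $Y_1$ for as long as possible. We stop at a vertex other than $Y_1$ that meets exactly one marked edge. If this vertex is some $Y_j$, then $P$ is lost there. If it is a piece $\Sigma'$, then $P\in\Pat(\Sigma')$. This proves the claim.

	The selected polygons carry nothing. Let the other pieces have $A_i$ polygons and $B_i$ boundary edges. Split $B_i$ into old and new edges, and use $(x+y)^2\le\frac54x^2+5y^2$. This gives
	\[
		\sum_iB_i^2\le\tfrac54\cdot\tfrac23B^2+5|E|^2\le\tfrac56B^2+180L^2A.
	\]
	Moreover $\sum_iA_i\log A_i\le A\log A-A\log\frac32$. By the claim and \eqref{eq-lost}, the induction closes if $C_1=12C_0$ and $C_2\log\frac32\ge L^2(180C_1+72C_0)$.
\end{proof}

\begin{proposition}\label{prop-v}
	We have $n^3/(\log n)^{13}\preccurlyeq\delta_{V(\Lambda)}(n)$.
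\end{proposition}

\begin{proof}
	Take a minimal van Kampen diagram for $w$, and glue a ring of $|w|$ squares along its boundary circuit. The result is a disc $\Sigma$, which is a diagram in our sense with $A=\Area(w)+|w|$ and $B=|w|=O(k^2N)$. By Proposition~\ref{prop-family}(2), $\Pat(\Sigma)=\Pat$. So either $A\ge N^3$, or Proposition~\ref{prop-count} gives
	\[
		N^3/4\le Ck^6\,(k^4N^2+kA).
	\]
	In both cases $\Area(w)\ge N^3/(Ck^7)$ for large $k$. Thus $\delta_{V(\Lambda)}(n)\ge n^3/(C\log^{13}n)$ at the values $n=Ck^22^k$. Consecutive values have bounded ratio, so the result follows by monotonicity.
\end{proof}

\section{The upper bound}\label{sec-upper}

Let $G$ have at most quadratic Dehn function, and let $X\in\{F,T,V\}$. Write a null-homotopic word of $X(G)$, up to free equality, as a product of conjugates of null-homotopic words $w_i$. Its \emph{cost} is the least possible value of $\sum_i|w_i|^4$. Relations of bounded length have bounded cost. By Theorem~\ref{thm-quadratic}, a relation of length $n$ in $F$, or in $T$ when $X=T$, has cost $O(n^2)$.

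\begin{proposition}\label{prop-cost}
	Every null-homotopic word of length $n$ has cost at most $Cn^3$.
\end{proposition}

This implies Theorem~\ref{thm-upper}. Indeed, take as relators all null-homotopic words of length at most $C$. If $n>C$, then $Cn^3<n^4$, so the words $w_i$ are shorter than $n$. By induction $\Area(w_i)\le|w_i|^4$, and the given word has area at most $Cn^3\le n^4$.

We now set up the proof of the proposition. Let $c\ge4$ be at least twice the size of the table of any generator, and let $\Omega$ be a set with $m$ elements.

A \emph{state} is a finite binary tree with leaves indexed by $\Omega$, together with a labelling $g\colon\Omega\to G$. Two states $\sigma,\sigma'$ define an element $[\sigma,\sigma']\in V(G)$. Its table matches the two leaves indexed by $z$, with label $g(z)^{-1}g'(z)$. We have $[\sigma,\sigma'][\sigma',\sigma'']=[\sigma,\sigma'']$.

A \emph{list} is a linear order on $\Omega$ together with a labelling. A \emph{move} cuts a list into at most $c$ intervals, permutes them, and right multiplies the labels on each interval by an element of $S\cup\{1\}$. A \emph{schedule} is a closed sequence of lists $\LL_0,\dots,\LL_n=\LL_0$ joined by moves. When $X\ne V$ we require the order to be constant. A schedule restricts to a schedule on any subset of $\Omega$.

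Give the elements of $\Omega$ distinct priorities, uniformly at random. To a list $\LL$ we associate a state $t(\LL)$, as in \cite{SA}. Give each gap between consecutive elements the priority of the element on its right. Cut $\LL$ at the gap of highest priority, and build the left and right subtrees recursively.

Each cut is uniformly distributed. So the expected sum of the squares of the numbers of gaps in the subtrees at depth $j$ is at most $(2/3)^jm^2$. This also bounds the probability that the height exceeds $j$. Hence, for fixed $d$, the $d$-th moment of the height is $O(\log^d(2m))$.

Call a state \emph{balanced} if it is obtained by attaching states of the form $t(\LL)$ to the leaves of a tree with at most $c$ leaves. Two balanced states are \emph{close} if $\Omega$ splits into at most $4c$ sets with the following properties. Each set is an interval of one of the attached lists, with the same order in both states. On each set, the two labellings differ by a single element of $S\cup\{1\}$.

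\begin{lemma}\label{lem-close}
	If $\sigma,\sigma'$ are close and have height less than $h$, then $[\sigma,\sigma']$ has a table of size $O(h)$ with labels in $S\cup\{1\}$.
\end{lemma}

\begin{proof}
	Let $I$ be one of the intervals, and let $I'$ be $I$ without its two ends. A subinterval of $I'$ spans a subtree exactly when the two gaps bounding it have higher priority than all gaps inside it. The shape of the subtree depends only on the latter gaps. So the maximal subtrees with leaves in $I'$ are the same in both states, and there are at most $2h$ of them.
\end{proof}

Thus $[\sigma,\sigma']$ has length $O(h^2)$. A loop through boundedly many close states, whose lists do not depend on the priorities, has expected cost $O(\log^8(2m))$.

Put $X'=V$ if $X=V$, and $X'=F$ otherwise. The \emph{word of a schedule} is the concatenation of shortest words in $X'(G)$ for the elements $[t(\LL_{i-1}),t(\LL_i)]$. For a word $y$ in $X'(G)$, let $y_u$ be obtained by replacing each letter $s$ with a fixed word for $s_u$.

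\begin{lemma}\label{lem-schedule}
	The word of a schedule with $n$ moves on $m$ elements has expected cost $O(mn^2+mn\log^9(2m))$.
\end{lemma}

\begin{proof}
	Let $\mathcal U=\{\varnothing,0,1,01\}$. Let $\kappa(m)$ be the supremum of the expected cost of $y_u$, where $u\in\mathcal U$ and $y$ is the word of a schedule with $n$ moves on at most $m$ elements. For $m=1$ the schedule is a loop of length at most $n$ in $G$, so $\kappa(1)=O(n^2)$.

	Let $m\ge2$, and write $\Omega=\{z_1,\dots,z_m\}$ in the order of $\LL_0$. Put $\sigma_{i,0}=t(\LL_i)$. For $1\le j\le\lfloor m/2\rfloor$, restrict $\LL_i$ to $\{z_1,\dots,z_j\}$ and to its complement. Let $\sigma_{i,j}$ have the trees of these two lists as its left and right subtrees. Neighbours in this grid are close, and when $X\ne V$ all its states have the same order. The grid is an annulus with at most $nm$ squares.

	Let $y'$ and $y''$ be the words of the schedules restricted to the two halves of $\Omega$. For the last row of the grid we may use a word obtained by interleaving $y'_0$ and $y''_1$. Now apply the substitution $u$ to the whole grid. The squares have total expected cost $O(nm\log^8(2m))$. In the last row, the letters coming from $y'$ commute with those coming from $y''$. Separating them has expected cost $O(n^2\log^4(2m))$.

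	There is an element $f\in F$ that maps $u0\Can$ to $u'\Can$ by a prefix replacement, for some $u'\in\mathcal U$. We can replace $(y'_0)_u$ by $fy'_{u'}f^{-1}$ at bounded cost per letter. The same holds for $y''$. Therefore
	\[
		\kappa(m)\le2\kappa(\lceil m/2\rceil)+C(nm+n^2)\log^8(2m).
	\]
	Iterating this for $m$ a power of two gives the result, since $\sum_j2^{-j}(j+1)^8$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cost}]
	Let $w=w_1\cdots w_n$ be null-homotopic, where the $w_i$ are generators. Let $\Omega$ be given by Lemma~\ref{lem-cones}, so that $m=O(n)$. The prefixes of $w$ define states $\tau_0,\dots,\tau_n=\tau_0$ with $[\tau_{i-1},\tau_i]=w_i$. Let $\LL_i$ have the labelling of $\tau_i$. Give it the order of $\tau_i$ if $X=V$, and the order of $\tau_0$ otherwise. These lists form a schedule, whose word has expected cost $O(n^3)$ by Lemma~\ref{lem-schedule}.

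	The element $\theta_i=[\tau_i,t(\LL_i)]$ lies in $F$, or in $T$ if $X=T$. Represent it by a word of length $O(n)$ in that group, using the same word for $\theta_0$ and $\theta_n$. It suffices to turn each $\theta_{i-1}^{-1}w_i\theta_i$ into the $i$-th factor of the word of the schedule at expected cost $O(n^2)$.

	Let $(u_j)$ and $(v_j)$ be the partitions in the table of $w_i$. The tree of $\tau_{i-1}$ has a subtree at each $u_j$, and the tree of $\tau_i$ has the same subtree at $v_j$. Replace each of these subtrees by the random tree of its list. This turns $\tau_{i-1}$ and $\tau_i$ into balanced states $\tau'$ and $\tau''$. There are words $f^j$ in $F$, of total length $O(n)$, such that
	\[
		\eta=\prod_j(f^j)_{u_j}\qquad\text{and}\qquad\eta'=\prod_j(f^j)_{v_j}
	\]
	represent $[\tau_{i-1},\tau']$ and $[\tau_i,\tau'']$. The relation $\eta w_i=w_i\eta'$ can be checked letter by letter, so it has cost $O(n)$.

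	The state $\tau'$ is close to $t(\LL_{i-1})$, and $\tau''$ is close to $t(\LL_i)$. Let $\zeta$ and $\zeta'$ be shortest words for $[\tau',t(\LL_{i-1})]$ and $[\tau'',t(\LL_i)]$ in $F$, or in $T$ if $X=T$. The relations $\theta_{i-1}=\eta\zeta$ and $\theta_i=\eta'\zeta'$ hold in that group and have length $O(n)$, so they have cost $O(n^2)$.

	We have now turned $\theta_{i-1}^{-1}w_i\theta_i$ into $\zeta^{-1}w_i\zeta'$. What remains is a loop through the four close states $t(\LL_{i-1})$, $\tau'$, $\tau''$ and $t(\LL_i)$, of expected cost $O(\log^8(2n))$. So the total expected cost is $O(n^3)$, and some choice of priorities achieves this bound.
\end{proof}

The proof of Theorem~\ref{thm-upper} is complete. Together with Propositions~\ref{prop-v} and~\ref{prop-ft}, it gives Theorems~\ref{thm-v} and~\ref{thm-ft}.

\section{Final remarks}\label{sec-remarks}

The proof of Theorem~\ref{thm-v} uses two features of $V(\Lambda)$. One generator acts on many points at once, and each point sees a loop in an aspherical $2$-complex. The first feature is also present in $V$, which contains $V(G)$ for every finite group $G$, with the labels acting as permutations of blocks. We know no substitute in $V$ for the second, and so the method gives no superquadratic lower bound there.

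We also do not know the Dehn function of $V(G)$ for $G$ non-abelian free. The argument of Section~\ref{sec-ft} does not apply, since an element of $V$ can separate all the odd cones from all the even ones. Finally, we have not tried to optimize the power of the logarithm in Theorem~\ref{thm-v}, and we do not know whether some $G$ with quadratic Dehn function makes that of $V(G)$ exactly cubic.

\end{document}
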